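\documentclass{llncs}

\usepackage{amsmath,amssymb}
\usepackage{enumitem}

\newcommand{\X}{\mathsf{X}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\Fs}{\mathsf{F}_{>}}
\newcommand{\Un}{\mathbin{\mathsf{U}}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Int}{\mathbb{Z}}
\newcommand{\PTL}{\mathbf{PTL}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\LogN}{\mathrm{Log}(\Nat,<)}
\newcommand{\Com}{\mathsf{C}}
\newcommand{\CTr}{\mathsf{CT}}
\newcommand{\CNm}{\mathsf{CN}}
\newcommand{\Esc}{\mathrm{Esc}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\Hen}{\mathcal{H}}

\begin{document}

\title{Axiomatising the Product of\\ Linear Temporal Logic and Modal Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The product $\PTL\times\K_m$ is the logic of a fixed graph whose labelling
changes in discrete time. It has long been known to be decidable. We settle
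its axiomatisation problem. No finite set of axioms and truth-preserving
rules is complete for it, even when $m=1$. The same holds for the bimodal
logic $\LogN\times\K$, which has neither `next' nor `until'. On the positive
side, we give an explicit infinite family of axioms that is complete for
$\PTL\times\K_m$. We then derive this family from a single rule that
introduces a fresh variable. A finite complete calculus therefore exists
once a side condition is allowed.
\end{abstract}

\section{Introduction}

Reasoning about change often involves two dimensions: the passage of time,
and a structure of objects whose properties vary. \emph{Products} of modal
logics \cite{GS98,GKWZ03} describe the case in which the structure itself
stays fixed. A basic example is $\PTL\times\K_m$, which combines
propositional linear temporal logic with the modal logic of $m$ arbitrary
relations. Up to notation, it is the logic of temporal $\mathcal{ALC}$
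concepts with rigid roles \cite{LWZ08}.

The obvious candidate for an axiomatisation of a product is its
\emph{commutator}. This consists of the axioms of both factors, together with
axioms saying that their operators commute. Gabbay and Shehtman proved that
the commutator is complete when the factors are given by suitable Horn
conditions \cite{GS98}. That theorem does not apply to linear time. Finite
axiomatisations are known when linear time is combined with $\mathbf{S5}$
modalities \cite{HMV04,WZ02}. For $\PTL\times\K_m$, decidability is proved in
\cite{GKWZ03}, but to our knowledge it has remained open whether a finite
axiomatisation exists.

The closest earlier result is due to Kurucz and Marcelino \cite{KM12}, who
showed that products such as $\mathbf{K4.3}\times\K$ are not finitely
axiomatisable. Fern\'andez-Duque \cite{FD14} proved the same for dynamic
topological logic. Neither result decides our question, since the lack of a
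finite axiomatisation need not survive a change of frame class or of
language. In particular, $\PTL$ has an induction axiom, which might have
supplied all the missing principles.

We show that it does not. The difficulty lies in expressing induction
\emph{invariants}. A property preserved by time may concern an object and one
of its successors jointly; for instance, their two clocks may be in phase.
The successor cannot state this property, because it cannot refer to its
predecessor. The predecessor cannot state it either, because it cannot single
out one successor. Our results are as follows.
\begin{itemize}
\item Adding \emph{trace axioms}, which express induction along a chain of
  objects, makes the commutator complete (Theorem~\ref{thm:complete}).
\item One \emph{naming rule}, which passes a truth value from an object to
  its successors through a fresh variable, derives every trace axiom. This
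  gives a finite complete calculus (Theorem~\ref{thm:naming}).
\item No finite calculus of axioms and truth-preserving rules is complete
  for $\PTL\times\K_m$ or for $\LogN\times\K$ (Theorem~\ref{thm:nfa}).
\end{itemize}

Several ingredients have precedents. The completeness proof uses modal normal
forms \cite{Fine75}, and builds models from runs of types as in
\cite{GKWZ03,HMV04,WZ02}. Rules with fresh variables go back to Gabbay
\cite{Gabbay81}; ours also resembles the auxiliary atoms rule of Reynolds
\cite{Reynolds01}. We borrow the word `trace' from cyclic proof theory
\cite{BS11}, where Berardi and Tatsuta \cite{BT17} used a Henkin model to
expose a weakness of explicit induction. Simulating `next' by means of the
second dimension is a familiar device in the study of products (see
e.g.~\cite{GKWZ03}).

Section~\ref{sec:logic} defines the logic and two semantics for it.
Section~\ref{sec:systems} introduces the proof systems and proves that the
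trace axioms are complete. Section~\ref{sec:finite} treats finite calculi,
with and without side conditions. Section~\ref{sec:conclusion} lists some
remaining questions.

\section{The Product Logic and its Semantics}
\label{sec:logic}

We fix $m\ge1$ and a countably infinite set of variables.

\begin{definition}[Language]
Formulas are given by the following grammar, where $p$ is a variable and
$1\le i\le m$:
\[
 \varphi ::= p \mid \neg\varphi \mid \varphi\wedge\varphi \mid \X\varphi
   \mid \varphi\Un\varphi \mid \Diamond_i\varphi .
\]
The \emph{depth} of a formula is its maximal nesting of diamonds.
\end{definition}

We use the usual Boolean abbreviations, and put $\F\varphi=\top\Un\varphi$,
$\G\varphi=\neg\F\neg\varphi$, $\Fs\varphi=\X\F\varphi$ and
$\Box_i\varphi=\neg\Diamond_i\neg\varphi$.

\begin{definition}[Standard Semantics]
A \emph{model} consists of a frame $(W,R_1,\dots,R_m)$, with
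$R_i\subseteq W\times W$, and a set $V(p)\subseteq\Nat\times W$ for each
variable $p$. Variables and Boolean connectives are interpreted as usual, and
\begin{itemize}
\item $(t,w)\models\X\varphi$ iff $(t+1,w)\models\varphi$;
\item $(t,w)\models\alpha\Un\beta$ iff there is $t'\ge t$ such that
  $(t',w)\models\beta$ and $(t'',w)\models\alpha$ whenever $t\le t''<t'$;
\item $(t,w)\models\Diamond_i\varphi$ iff $(t,v)\models\varphi$ for some $v$
  with $wR_iv$.
\end{itemize}
A formula is \emph{valid} if it is true at every point of every model.
\end{definition}

The logic $\PTL\times\K_m$ is the set of valid formulas. The logic
$\LogN\times\K$ consists of the valid formulas built from variables, Boolean
connectives, $\Fs$ and $\Diamond_1$. In that language we read $\F\varphi$ as
the equivalent formula $\varphi\vee\Fs\varphi$.

We construct models by prescribing the formulas that should hold at each
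point.

\begin{definition}[Labellings]
Suppose that each world $w$ of a frame has a subformula-closed set
$\Sigma_w$, and that $\psi\in\Sigma_v$ whenever $\Diamond_i\psi\in\Sigma_w$
and $wR_iv$. A \emph{labelling} assigns sets $\ell(t,w)\subseteq\Sigma_w$ so
that the following conditions hold for all formulas of $\Sigma_w$ of the
indicated forms.
\begin{enumerate}[label={\upshape(L\arabic*)},leftmargin=3em]
\item $\neg\alpha\in\ell(t,w)$ iff $\alpha\notin\ell(t,w)$; and
  $\alpha\wedge\beta\in\ell(t,w)$ iff $\alpha,\beta\in\ell(t,w)$.
\item $\X\alpha\in\ell(t,w)$ iff $\alpha\in\ell(t+1,w)$; and
  $\alpha\Un\beta\in\ell(t,w)$ iff either $\beta\in\ell(t,w)$, or both
  $\alpha\in\ell(t,w)$ and $\alpha\Un\beta\in\ell(t+1,w)$.
\item If $\alpha\Un\beta\in\ell(t,w)$, then $\beta\in\ell(t',w)$ for some
  $t'\ge t$.
\item $\Diamond_i\alpha\in\ell(t,w)$ iff $\alpha\in\ell(t,v)$ for some $v$
  with $wR_iv$.
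\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:truth}
Given a labelling, put $V(p)=\{(t,w)\mid p\in\ell(t,w)\}$. For all
$\varphi\in\Sigma_w$ we then have $(t,w)\models\varphi$ iff
$\varphi\in\ell(t,w)$.
\end{lemma}
\begin{proof}
We use induction on $\varphi$. Only $\alpha\Un\beta$ needs comment. If this
formula is in $\ell(t,w)$, take the least $t'$ given by (L3). By (L2),
$\alpha$ is in the labels at times $t,\dots,t'-1$, so the formula is true.
Conversely, if it is true with witness $t'$, then (L2) puts it in the labels
at times $t',t'-1,\dots,t$ in turn. \qed
\end{proof}

To show that a formula is unprovable we use a wider class of structures, in
which variables range over a restricted family of sets.

\begin{definition}[Henkin Structures]
A \emph{Henkin structure} is a tuple $(Y,f,\mathcal A,d_1,\dots,d_m)$ with
$f\colon Y\to Y$. Here $\mathcal A$ is a Boolean algebra of
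\emph{admissible} subsets of $Y$, closed under the operations
\begin{align*}
 \X A&=f^{-1}(A),\\
 A\Un B&=\{y\mid \text{for some $k\ge0$, $f^k(y)\in B$ and $f^j(y)\in A$
   for all $j<k$}\}.
\end{align*}
Each $d_i\colon\mathcal A\to\mathcal A$ preserves $\emptyset$ and binary
unions. A \emph{valuation} maps variables to admissible sets. It extends to
all formulas by interpreting $\Diamond_i$ as $d_i$.
\end{definition}

\section{Proof Systems for the Product Logic}
\label{sec:systems}

\subsection{Ordinary Calculi and the Commutator}

\begin{definition}[Ordinary Calculi]
An \emph{ordinary rule} has the form $\varphi_1,\dots,\varphi_k/\varphi$,
with $k\ge0$ and no side condition. It is an \emph{axiom} if $k=0$. It is
\emph{truth-preserving} over a class of frames if, in each model on such a
frame in which the premises are true everywhere, the conclusion is true
everywhere. An \emph{ordinary calculus} is a set of ordinary rules. Its
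\emph{theorems} form the least set closed under uniform substitution and
under all substitution instances of its rules.
\end{definition}

When no class is mentioned we mean all frames. Valid axioms, modus ponens,
necessitation and the induction rule $p\to\X p\,/\,p\to\G p$ are all
truth-preserving.

A rule \emph{holds} in a Henkin structure if every valuation giving all its
premises the value $Y$ also gives its conclusion the value $Y$. Every formula
has an admissible value, so this property passes to substitution instances.
Induction on derivations now gives the following.

\begin{lemma}\label{lem:henkin}
If all rules of an ordinary calculus hold in a Henkin structure, then every
theorem has value $Y$ under every valuation.
\end{lemma}

The valid diamond-free formulas are derivable from finitely many axioms by
modus ponens, the rule $p/\G p$ and substitution \cite{GPSS80,LP00}. We fix
such a set of temporal axioms.

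\begin{definition}[The Commutator]
The calculus $\Com$ has the temporal axioms, the axioms of $\K$ for each
$\Diamond_i$, modus ponens, the rules $p/\G p$ and $p/\Box_ip$, and the
axioms
\[
 \X\Diamond_ip\leftrightarrow\Diamond_i\X p,\qquad
 \F\Diamond_ip\leftrightarrow\Diamond_i\F p,\qquad
 \Diamond_i\G p\to\G\Diamond_ip .
\]
\end{definition}

In extensions of $\Com$ we freely use instances of valid diamond-free
formulas, and routine reasoning in $\K_m$.

\subsection{Trace Axioms and the Naming Rule}

A \emph{direction} is a sequence $\iota=(i_1,\dots,i_d)$ of indices, with
$d\ge0$. For a fixed direction we write
\[
 \langle\theta_0,\dots,\theta_d\rangle=
 \theta_0\wedge\Diamond_{i_1}\bigl(\theta_1\wedge\Diamond_{i_2}
   (\cdots\wedge\Diamond_{i_d}\theta_d)\bigr).
\]
This expression provably distributes over disjunction in each argument.

\begin{definition}[Trace Axioms]
Fix a direction of length $d$, a finite non-empty set $S$, and distinct
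variables $q$ and $p_{a,j}$ for $a\in S$ and $0\le j\le d$. For
$g\colon S\to\{0,\dots,d\}$ let
$\nu_{g,j}=\bigwedge_{b\,:\,g(b)=j}\X\neg p_{b,j}$. Put
\begin{align*}
 \Phi(\psi)&=\bigvee_{a\in S}
   \langle p_{a,0},\dots,p_{a,d-1},\,p_{a,d}\wedge\psi\rangle,\\
 \Esc&=\bigvee_{a\in S}\ \bigvee_{g}\
   \langle p_{a,0}\wedge\nu_{g,0},\dots,p_{a,d}\wedge\nu_{g,d}\rangle .
\end{align*}
The corresponding \emph{trace axiom} is
\begin{equation}\label{eq:trace}
 \G\neg\Esc\wedge\Phi(\F q)\to\F\Phi(q).
\end{equation}
The calculus $\CTr$ is $\Com$ together with all trace axioms.
\end{definition}

To read \eqref{eq:trace}, consider chains of worlds
$w_0R_{i_1}w_1\cdots R_{i_d}w_d$. Call a chain \emph{marked} at time $t$ if
there is an $a\in S$ with $(t,w_j)\models p_{a,j}$ for all $j$. Then
$\Phi(\psi)$ says that some marked chain from the current world ends in a
world satisfying $\psi$. The formula $\Esc$ says that some chain from the
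current world is marked now and unmarked at the next moment: the function $g$
selects, for each $b\in S$, a position at which $b$ fails to mark it.

\begin{definition}[The Naming Rule]
The calculus $\CNm$ is $\Com$, including uniform substitution, together with
the following rule for $1\le i\le m$:
\begin{equation}\label{eq:name}
 \frac{\G\bigl((\theta\to\Box_ir)\wedge(\neg\theta\to\Box_i\neg r)\bigr)
   \to\varphi}{\varphi}
\end{equation}
where the variable $r$ occurs in neither $\theta$ nor $\varphi$.
\end{definition}

\subsection{Soundness and Completeness}

\begin{theorem}[Soundness]\label{thm:sound}
All theorems of $\CTr$ and of $\CNm$ are valid.
\end{theorem}
\begin{proof}
The rules of $\Com$ are clearly sound. Suppose that the antecedent of
\eqref{eq:trace} holds at $(t,w_0)$. Some chain from $w_0$ is marked at time
$t$, and its last world satisfies $q$ at some time $t'\ge t$. Since
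$\G\neg\Esc$ holds, the chain is still marked at time $t'$. Hence
$(t',w_0)\models\Phi(q)$.

For \eqref{eq:name}, suppose that $\varphi$ fails at $(t_0,w)$. Add a new
world $w'$ that has the same successors and the same valuation as $w$, and no
predecessors. Truth at old worlds is unchanged, and $w'$ satisfies the same
formulas as $w$ at each time. Now redefine $r$ to hold at $(t,v)$, for old
worlds $v$, exactly when $(t,w')\models\theta$. This affects neither $\theta$
nor $\varphi$, and the premise of the rule fails at $(t_0,w')$. \qed
\end{proof}

For the rest of this section, provability and consistency refer to $\CTr$.
Fix a consistent formula $\varphi$ of depth $D$. Let $\Sigma_k$ be the set of
its subformulas of depth at most $k$.

\begin{definition}[Types]
We define finite sets $T_0,\dots,T_D$ by recursion. A candidate $\sigma$ of
rank $k$ consists of a set $\sigma^\circ\subseteq\Sigma_k$ and, if $k>0$,
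sets $\sigma^1,\dots,\sigma^m\subseteq T_{k-1}$. Its formula $\chi_\sigma$ is
the conjunction of
\begin{itemize}
\item $\psi$ for $\psi\in\sigma^\circ$, and $\neg\psi$ for
  $\psi\in\Sigma_k\setminus\sigma^\circ$;
\item if $k>0$, for each $i$, the formulas $\Diamond_i\chi_\tau$ for
  $\tau\in\sigma^i$, and $\neg\Diamond_i\chi_\tau$ for
  $\tau\in T_{k-1}\setminus\sigma^i$.
\end{itemize}
The set $T_k$ of \emph{types} consists of the candidates of rank $k$ whose
formula is consistent. For $\sigma,\tau\in T_k$ we write
$\sigma\leadsto\tau$ if $\chi_\sigma\wedge\X\chi_\tau$ is consistent.
\end{definition}

By propositional logic, $\bigvee_{\sigma\in T_k}\chi_\sigma$ is provable.
Hence so is $\bigvee_{\sigma\in T_k}\X\chi_\sigma$.

\begin{lemma}\label{lem:types}
Let $\sigma\in T_k$.
\begin{enumerate}[label={\upshape(\alph*)},leftmargin=2.5em]
\item The set $\sigma^\circ$ satisfies {\upshape(L1)}. For
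  $\Diamond_i\psi\in\Sigma_k$, we have $\Diamond_i\psi\in\sigma^\circ$ iff
  $\psi\in\tau^\circ$ for some $\tau\in\sigma^i$.
\item There is a type $\bar\sigma$ with $\sigma\leadsto\bar\sigma$. For every
  such type, $\sigma^\circ$ and $\bar\sigma^\circ$ satisfy {\upshape(L2)} as
  consecutive labels.
\item Suppose that $k>0$ and $\sigma\leadsto\bar\sigma$. For every
  $\tau\in\sigma^i$ there is $\bar\tau\in\bar\sigma^i$ with
  $\tau\leadsto\bar\tau$. For every $\bar\tau\in\bar\sigma^i$ there is
  $\tau\in\sigma^i$ with $\tau\leadsto\bar\tau$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The first claim follows from consistency. For the second, $\psi$ is
provably equivalent to the disjunction of those $\chi_\tau$,
$\tau\in T_{k-1}$, with $\psi\in\tau^\circ$, and $\Diamond_i$ distributes
over this disjunction.

(b) Some disjunct of $\bigvee_{\bar\sigma}\X\chi_{\bar\sigma}$ is consistent
with $\chi_\sigma$. Condition (L2) follows from the theorems
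$\X\neg\alpha\leftrightarrow\neg\X\alpha$ and
$\alpha\Un\beta\leftrightarrow\beta\vee(\alpha\wedge\X(\alpha\Un\beta))$.

(c) Let $\xi=\chi_\sigma\wedge\X\chi_{\bar\sigma}$. If $\tau\in\sigma^i$,
then $\xi$ implies $\Diamond_i\chi_\tau$. So for some $\bar\tau$ the formula
\begin{equation}\label{eq:step}
 \xi\wedge\Diamond_i(\chi_\tau\wedge\X\chi_{\bar\tau})
\end{equation}
is consistent. If instead we are given $\bar\tau\in\bar\sigma^i$, then $\xi$
implies $\X\Diamond_i\chi_{\bar\tau}$, and hence
$\Diamond_i\X\chi_{\bar\tau}$. So \eqref{eq:step} is consistent for some
$\tau$. In either case $\chi_\tau\wedge\X\chi_{\bar\tau}$ is consistent, by
necessitation. Moreover, \eqref{eq:step} implies both
$\chi_\sigma\wedge\Diamond_i\chi_\tau$ and
$\X(\chi_{\bar\sigma}\wedge\Diamond_i\chi_{\bar\tau})$. Their consistency
gives $\tau\in\sigma^i$ and $\bar\tau\in\bar\sigma^i$. \qed
\end{proof}

\begin{definition}[Branches]
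A \emph{branch} of direction $(i_1,\dots,i_d)$, where $d\le D$, is a sequence
$a=(a_0,\dots,a_d)$ with $a_0\in T_D$ and $a_j\in(a_{j-1})^{i_j}$ for
$j\ge1$. For branches $a,b$ of the same direction, we write $a\leadsto b$ if
$a_j\leadsto b_j$ for all $j$.
\end{definition}

The next lemma is the only place where we use the trace axioms.

\begin{lemma}[Fulfilment]\label{lem:fulfil}
Let $c=(c_0,\dots,c_d)$ be a branch with $\alpha\Un\beta\in c_d^\circ$. Then
some branch $b$ with $\beta\in b_d^\circ$ is reachable from $c$ in finitely
many $\leadsto$-steps.
\end{lemma}
\begin{proof}
Let $S$ be the set of branches reachable from $c$, including $c$ itself. Take
the trace axiom for $S$ and the direction of $c$. Substitute $\chi_{a_j}$ for
$p_{a,j}$ and $\beta$ for $q$.

We first show that $\neg\Esc$ is provable. Otherwise the disjunct for some
$a$ and $g$ is consistent. Insert the theorem
$\bigvee_{\sigma\in T_{D-j}}\X\chi_\sigma$ at each position $j$ and
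distribute. We obtain types $b_j\in T_{D-j}$ such that
$\langle\theta_0,\dots,\theta_d\rangle$ is consistent, where
\[
 \theta_j=\chi_{a_j}\wedge\nu_{g,j}\wedge\X\chi_{b_j}.
\]
By necessitation, each $\theta_j$ is consistent, and so is each
$\theta_{j-1}\wedge\Diamond_{i_j}\theta_j$. The first fact gives
$a_j\leadsto b_j$. The second shows that
$\X(\chi_{b_{j-1}}\wedge\Diamond_{i_j}\chi_{b_j})$ is consistent, so
$b_j\in(b_{j-1})^{i_j}$. Thus $b$ is a branch with $a\leadsto b$, and
$b\in S$. But then, for $j=g(b)$, the formula $\theta_j$ has both
$\X\neg\chi_{b_j}$ and $\X\chi_{b_j}$ as conjuncts. This contradicts its
consistency.

Hence $\G\neg\Esc$ is provable, and the trace axiom yields
$\Phi(\F\beta)\to\F\Phi(\beta)$. Suppose that no $b\in S$ has
$\beta\in b_d^\circ$. Then $\neg\Phi(\beta)$ is provable. So are
$\neg\F\Phi(\beta)$ and, consequently, $\neg\Phi(\F\beta)$. On the other
hand, $\chi_{c_d}$ implies $\F\beta$, and each $\chi_{c_{j-1}}$ implies
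$\Diamond_{i_j}\chi_{c_j}$. So $\chi_{c_0}$ implies $\Phi(\F\beta)$, which
contradicts the consistency of $\chi_{c_0}$. \qed
\end{proof}

\begin{theorem}[Completeness]\label{thm:complete}
The theorems of $\CTr$ are exactly the formulas of $\PTL\times\K_m$.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:sound} it suffices to satisfy the consistent formula
$\varphi$. A \emph{stage} consists of a finite tree of height at most $D$
whose edges carry indices, a number $h$, and for each node $w$ at level $j$ a
sequence
\[
 \rho_w(0)\leadsto\rho_w(1)\leadsto\cdots\leadsto\rho_w(h)
\]
in $T_{D-j}$. We require $\rho_v(t)\in\rho_w(t)^i$ whenever $v$ is an
$i$-child of $w$ and $t\le h$. The first stage has one node, $h=0$, and a
type $\sigma\in T_D$ with $\varphi\in\sigma^\circ$. A stage can be extended
in two ways.

\emph{Adding a witness.} Given $w$, $t\le h$ and $\tau\in\rho_w(t)^i$, add an
$i$-child $v$ of $w$ with $\rho_v(t)=\tau$. Lemma~\ref{lem:types}(c) supplies
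the remaining values of $\rho_v$, forwards to time $h$ and backwards to
time~$0$.

\emph{Advancing time.} The types at time $h$ along the path from the root to
a node $w$ form a branch $a$. Given a branch $b$ with $a\leadsto b$, use $b$
to define the types on that path at time $h+1$. Then define the types of the
other nodes at time $h+1$, parents before children, by
Lemma~\ref{lem:types}(c). Taking $w$ to be the root and using
Lemma~\ref{lem:types}(b), we see that time can always be advanced.

Each stage presents finitely many tasks. For every $\tau\in\rho_w(t)^i$ there
should be an $i$-child of $w$ with type $\tau$ at time $t$; adding a witness
achieves this. For every $\alpha\Un\beta\in\rho_w(t)^\circ$ there should be a
time $t'\ge t$ with $\beta\in\rho_w(t')^\circ$. If there is no such
$t'\le h$, then $\alpha\Un\beta\in\rho_w(h)^\circ$ by
Lemma~\ref{lem:types}(b). We then advance time along the sequence of branches
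given by Lemma~\ref{lem:fulfil}. A completed task stays completed under
extension.

Proceed in rounds. In each round, complete all tasks present at its start,
and advance time once more. In the limit we obtain a tree with infinite
sequences $\rho_w$. Let $R_i$ be its $i$-child relation. For $w$ at level $j$
put $\Sigma_w=\Sigma_{D-j}$ and $\ell(t,w)=\rho_w(t)^\circ$. By
Lemma~\ref{lem:types} and the completion of all tasks, this is a labelling.
By Lemma~\ref{lem:truth}, $\varphi$ is true at the root at time $0$. \qed
\end{proof}

\section{Finite Calculi With and Without Side Conditions}
\label{sec:finite}

\subsection{Inclusion of $\CTr$ in $\CNm$}

The naming rule lets the second world of a chain see the marks on the first.
The first world can then be dropped from the chain.

\begin{theorem}\label{thm:naming}
Every trace axiom is a theorem of $\CNm$. Hence the theorems of $\CNm$ are
exactly the formulas of $\PTL\times\K_m$.
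\end{theorem}
\begin{proof}
We use induction on the length $d$ of the direction. For $d=0$ the axiom is
valid and diamond-free, so it is a theorem of $\Com$.

Let $d>0$, and write $\Diamond$ and $\Box$ for the operators of index $i_1$.
Choose fresh variables $r_a$ for $a\in S$, and put
\[
 \lambda=\bigwedge_{a\in S}
 \G\bigl((p_{a,0}\to\Box r_a)\wedge(\neg p_{a,0}\to\Box\neg r_a)\bigr).
\]
Form $\Phi'$ and $\Esc'$ for the direction $(i_2,\dots,i_d)$ from the tuples
$(r_a\wedge p_{a,1},p_{a,2},\dots,p_{a,d})$. The induction hypothesis,
substitution and necessitation give
\begin{equation}\label{eq:ih}
 \vdash\Box\bigl(\G\neg\Esc'\wedge\Phi'(\F q)\to\F\Phi'(q)\bigr).
\end{equation}
For every $\xi$, the formula $\lambda$ implies
$p_{a,0}\wedge\Diamond\xi\leftrightarrow\Diamond(r_a\wedge\xi)$. Therefore
\begin{equation}\label{eq:phi}
 \vdash\lambda\to\bigl(\Phi(\psi)\leftrightarrow\Diamond\Phi'(\psi)\bigr)
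 \qquad\text{for every }\psi.
\end{equation}
Next, replace each $\X\neg(r_b\wedge p_{b,1})$ in $\Esc'$ by
$\X\neg r_b\vee\X\neg p_{b,1}$ and distribute. This makes $\Esc'$ equivalent
to the disjunction, over $a\in S$ and $g\colon S\to\{0,\dots,d\}$, of
\[
 r_a\wedge\bigwedge_{g(b)=0}\X\neg r_b\ \wedge\
 \langle p_{a,1}\wedge\nu_{g,1},\dots,p_{a,d}\wedge\nu_{g,d}\rangle .
\]
Under $\lambda$, the formula $\Diamond r_a$ implies $p_{a,0}$. Likewise
$\Diamond\X\neg r_b$ implies $\X\Diamond\neg r_b$, and hence
$\X\neg p_{b,0}$. So
\begin{equation}\label{eq:esc}
 \vdash\lambda\to(\Diamond\Esc'\to\Esc).
\end{equation}
Since $\vdash\lambda\to\G\lambda$, we may prefix $\G$ to the consequents of
\eqref{eq:phi} and \eqref{eq:esc}.

Now assume $\lambda$, $\G\neg\Esc$ and $\Phi(\F q)$. From \eqref{eq:esc} we
get $\G\Box\neg\Esc'$, and so $\Box\G\neg\Esc'$ by commutation. From
\eqref{eq:phi} we get $\Diamond\Phi'(\F q)$. Then \eqref{eq:ih} gives
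$\Diamond\F\Phi'(q)$. Commutation turns this into $\F\Diamond\Phi'(q)$, and
\eqref{eq:phi} into $\F\Phi(q)$. Thus $\lambda$ provably implies
\eqref{eq:trace}. Rule \eqref{eq:name} removes the conjuncts of $\lambda$ one
at a time.

The last claim follows from Theorems~\ref{thm:sound} and~\ref{thm:complete}.
\qed
\end{proof}

\subsection{Incompleteness of Finite Ordinary Calculi}

From now on $\Diamond$ means $\Diamond_1$. For $n\ge2$ put
\begin{align*}
 \eta_n&=\bigwedge_{0<j<n}\X^jp\ \wedge\ \G(p\to\X^np)\ \wedge\
   \F(q\wedge\neg p),\\
 \pi_n&=\bigl(p\wedge\G(p\to\X^np)\wedge\Diamond\eta_n\bigr)
   \to\F(p\wedge\Diamond q).
\end{align*}
We also need a version without `next'. Take a new variable $s$, and for
$j\ge1$ let
\[
 N_j=\Diamond\bigl(\Fs^{\,j}s\wedge\neg\Fs^{\,j+1}s\bigr).
\]
Obtain $\pi_n'$ from $\pi_n$ by replacing each displayed $\X^jp$, for
$1\le j\le n$, by $N_j$, and each remaining $p$ by $\Diamond s$. This formula
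is in the language of $\LogN\times\K$.

\begin{lemma}\label{lem:valid}
The formulas $\pi_n$ and $\pi_n'$ are valid.
\end{lemma}
\begin{proof}
Suppose that the antecedent of $\pi_n$ holds at $(t,w)$, and let $v$ be a
successor of $w$ with $(t,v)\models\eta_n$. Then $v$ satisfies $p$ at every
time $t+j$ with $j>0$ not divisible by $n$. So $v$ satisfies $q$ at some time
$t+kn$, with $k\ge0$. At that time $w$ satisfies $p\wedge\Diamond q$.

The formula $\Fs^{\,j}s\wedge\neg\Fs^{\,j+1}s$ says that $s$ holds for the
last time exactly $j$ steps from now. Hence $N_j\to\X^j\Diamond s$ is valid.
The formulas $\X^jp$ occur only positively in the antecedent of $\pi_n$, and
not in its consequent. So $\pi_n'$ follows from the instance of $\pi_n$ with
$\Diamond s$ for $p$. \qed
\end{proof}

We refute these formulas in a structure made of a cycle and two lines. A
point of the cycle sees those points of the first line that are out of phase
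with it. It also behaves as though it saw a point in phase with it,
infinitely far back on that line. The second line serves to interpret $s$.

\begin{definition}[The Structure $\Hen_n$]
Let $Y$ be the disjoint union of
\[
 C=\{c_a\mid a\in\Int/n\Int\},\qquad U=\{u_k\mid k\in\Int\},\qquad
 Z=\{z_k\mid k\in\Int\}.
\]
The map $f$ adds $1$ to the index, and we write $y+t$ for $f^t(y)$. With all
congruences taken modulo $n$, let $R$ consist of the pairs
\[
 (c_a,u_k)\ \text{ for } k\not\equiv a,\qquad
 (c_a,z_k)\ \text{ for } k\equiv a,\qquad
 (u_j,z_k)\ \text{ for } k\not\equiv j .
\]
A set $A\subseteq Y$ is admissible if there is a bound $M\in\Int$ such that
$u_k\in A\Leftrightarrow u_{k-n}\in A$ for all $k\le M$. Put
\begin{align*}
 d_1(A)={}&\{y\mid yRy'\text{ for some }y'\in A\}\\
 &{}\cup\{c_a\mid u_k\in A\text{ for infinitely many negative }k\equiv a\},
\end{align*}
and $d_i(A)=\emptyset$ for $i>1$.
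\end{definition}

The map $f$ is an automorphism of $(Y,R)$. We call the second line in the
definition of $d_1$ the \emph{limit clause}.

\begin{lemma}\label{lem:refute}
$\Hen_n$ is a Henkin structure. Under a suitable valuation, both $\pi_n$ and
$\pi_n'$ fail at $c_0$.
\end{lemma}
\begin{proof}
The admissible sets are closed under Boolean operations and $\X$. Whether
$u_j\in d_1(A)$ depends only on $j$ modulo $n$, so $d_1(A)$ is admissible.
Also $d_1$ preserves finite unions.

For closure under $\Un$, let $A$ and $B$ be admissible with a common bound
$M$. If $u_k\in A\setminus B$ for all $k\le M$, then membership of $u_k$ in
$A\Un B$ is constant for $k\le M$. Otherwise, any $n$ consecutive points of
$U$ with indices at most $M$ include a point outside $A\setminus B$. For
$k\le M-n$, membership of $u_k$ in $A\Un B$ is then determined by the
restrictions of $A$ and $B$ to $u_k,\dots,u_{k+n-1}$. In both cases $A\Un B$
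is admissible.

Interpret $p$ as $P=\{c_0\}\cup\{u_k\mid k\not\equiv0\}$, and $q$ as
$\{u_0\}$. Then $\G(p\to\X^np)$ holds everywhere, and $\eta_n$ holds at $u_k$
for every negative $k\equiv0$. By the limit clause, $\Diamond\eta_n$ holds at
$c_0$. So the antecedent of $\pi_n$ holds at $c_0$. However, $c_0$ is the
only point of $C$ satisfying $p$, and it does not satisfy $\Diamond q$. So
the consequent fails.

Finally, interpret $s$ as $\{z_0\}$. Then $\Diamond s$ has value $P$, and
$N_j$ has value $d_1(\{z_{-j}\})=\X^jP$. Hence $\pi_n'$ has the same value as
$\pi_n$. \qed
\end{proof}

The main lemma says that a bounded number of formulas cannot distinguish
$\Hen_n$ from a standard model. We replace the point at infinity by real
worlds that imitate it for a while and then slip out of phase. Call a frame
\emph{shallow} if it has no path of three edges.

\begin{lemma}[Phase Slip]\label{lem:slip}
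Let $\Sigma$ be a finite subformula-closed set, let $K=2^{|\Sigma|}$, and let
$n>K\cdot2^K$. Fix a valuation in $\Hen_n$, and let $\tp(y)$ be the set of
formulas of $\Sigma$ that hold at $y$. Then there is a labelling of a shallow
frame, with $\Sigma_w=\Sigma$ for all $w$, whose set of labels is exactly
$\{\tp(y)\mid y\in Y\}$.
\end{lemma}
\begin{proof}
All relations other than $R_1$ will be empty. For each $y\in Y$, the sequence
$t\mapsto\tp(y+t)$ satisfies (L1)--(L3), because $\X$ and $\Un$ have their
standard meaning along $f$.

\emph{Original worlds.} Start with the worlds $U\cup Z\cup\{c_0\}$, related
by $R$, and put $\ell(t,y)=\tp(y+t)$. Every $\tp(y)$ occurs as a label. Since
$f$ is an automorphism, the labels at time $t$ of the successors of $y$ are
exactly the sets $\tp(y')$ with $(y+t)Ry'$. So (L4) holds on $U\cup Z$. At
$c_0$ we still need witnesses for the limit clause.

Choose $M$ such that $\tp(u_k)=\tp(u_{k-n})$ for all $k\le M$. Let $L_t$ be
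the common value of $\tp(u_k)$ for $k\le M$ with $k\equiv t$. Put
\[
 E_t=\{\tp(y')\mid c_tRy'\}\cup\{L_t\}.
\]
By the definition of $d_1$, a formula $\Diamond\psi\in\Sigma$ is in
$\tp(c_t)$ iff $\psi$ belongs to some member of $E_t$. It therefore suffices
to add, for each $t_0\in\Nat$, a successor of $c_0$ whose label is $L_{t_0}$
at time $t_0$ and lies in $E_t$ at every time $t$.

\emph{Finding a place to slip.} The \emph{profile} of $u_k$ is the pair
\[
 \bigl(\tp(u_k),\ \{\tp(z)\mid u_kRz\}\bigr).
\]
There are at most $K\cdot2^K<n$ profiles. Given $t_0$, choose a multiple $b$
of $n$ with $b+t_0+n\le M$. Two of the $n$ points
$u_{b+t_0},\dots,u_{b+t_0+n-1}$ have the same profile. Write them as
$u_{b+e}$ and $u_{b+e+\delta}$, where $t_0\le e<t_0+n$ and $0<\delta<n$.

\emph{Spliced worlds.} For $y,y'\in U\cup Z$ with $\tp(y+e)=\tp(y'+e)$, let
$y*y'$ denote a new world, private to this choice of $t_0$, with labels
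\[
 \ell(t,y*y')=
 \begin{cases}
  \tp(y+t)&\text{if }t\le e,\\
  \tp(y'+t)&\text{if }t\ge e.
 \end{cases}
\]
Conditions (L1) and (L2) hold, since any two consecutive labels come from the
same sequence. An until formula that is present at a time $t\le e$ and not
fulfilled by time $e$ is still present at time $e$. It is then fulfilled
along $y'$. Thus (L3) holds too.

Add $w=u_b*u_{b+\delta}$ as a successor of $c_0$. As successors of $w$, add
all worlds $z*z'$ such that
\[
 u_bRz,\qquad u_{b+\delta}Rz',\qquad \tp(z+e)=\tp(z'+e).
\]
These worlds have no successors, and their labels contain no formula
$\Diamond_i\psi$, so they satisfy (L4). The two profiles are equal, so every
successor $z$ of $u_b$ occurs in such a pair, as does every successor $z'$ of
$u_{b+\delta}$. Hence the successors of $w$ have the same set of labels as
those of $u_b$ at times $t\le e$, and as those of $u_{b+\delta}$ at times
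$t\ge e$. This gives (L4) at $w$.

For $t\le e$, the label of $w$ is $\tp(u_{b+t})=L_t$, since $b+t\le M$ and
$b\equiv0$. In particular its label at time $t_0$ is $L_{t_0}$. For $t\ge e$,
its label is $\tp(u_{b+\delta+t})$. This lies in $E_t$ because
$b+\delta+t\not\equiv t$. So $w$ is the required successor of $c_0$.

After doing this for every $t_0$, we have (L4) at $c_0$ as well. No new
labels have been introduced, and no path has more than two edges. \qed
\end{proof}

\begin{theorem}\label{thm:nfa}
Consider a finite ordinary calculus whose rules are truth-preserving over
shallow frames. For all sufficiently large $n$, neither $\pi_n$ nor $\pi_n'$
is a theorem of it. Consequently, neither $\PTL\times\K_m$ nor
$\LogN\times\K$ is finitely axiomatisable, even if finitely many
truth-preserving rules may be used.
\end{theorem}
\begin{proof}
Let $\Sigma$ consist of all subformulas of the premises and conclusions of
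the rules, and take $n$ as in Lemma~\ref{lem:slip}. We claim that every rule
holds in $\Hen_n$. Suppose that a valuation gives all premises of a rule the
value $Y$. Then they belong to every label of the labelling in
Lemma~\ref{lem:slip}. By Lemma~\ref{lem:truth}, they are true everywhere in
the resulting model. Its frame is shallow, so the conclusion is also true
everywhere. The conclusion therefore belongs to every label, and hence to
every $\tp(y)$. This proves the claim.

By Lemmas~\ref{lem:henkin} and~\ref{lem:refute}, neither $\pi_n$ nor $\pi_n'$
is a theorem. Both are valid by Lemma~\ref{lem:valid}. A calculus in the
language of $\LogN\times\K$ is covered by reading $\Fs$ as $\X\F$. \qed
\end{proof}

Since only shallow frames were used, the result extends to an interval of
logics. For a modal logic $L$, the products $\PTL\times L$ and
$\LogN\times L$ are defined by restricting to the frames of $L$.

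\begin{corollary}
Let $L$ be a Kripke complete modal logic with
$\K\subseteq L\subseteq\K\oplus\Box^3\bot$. Then neither $\PTL\times L$ nor
$\LogN\times L$ is finitely axiomatisable.
\end{corollary}
\begin{proof}
Every shallow frame is a frame for $L$, so any axioms of these products are
true in all models on shallow frames. Both products contain every $\pi_n'$.
Now apply Theorem~\ref{thm:nfa}. \qed
\end{proof}

For the commutator itself, the smallest of our formulas already suffices.

\begin{proposition}
The valid formula $\pi_2$ is not a theorem of $\Com$.
\end{proposition}
\begin{proof}
We check that the rules of $\Com$ hold in $\Hen_2$. Only the three
commutation axioms need attention. Both clauses defining $d_1$ are invariant
under $f$, so $d_1$ commutes with $\X$. On $U\cup Z$ the other two axioms
hold because $f$ is an automorphism of $R$.

Consider a point of $C$ and an admissible set $A$. If $A$ is disjoint from
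$U\cup Z$, then the point lies in neither $\F d_1(A)$ nor $d_1(\F A)$.
Otherwise $d_1(A)$ meets $C$, and $\F A$ contains two consecutive points of
one line, so the point lies in both sets. Finally, suppose that the point
lies in $d_1(\G A)$. Then $A$ contains two consecutive points of one line.
Hence $C\subseteq d_1(A)$, and the point lies in $\G d_1(A)$.
Lemmas~\ref{lem:henkin} and~\ref{lem:refute} complete the proof. \qed
\end{proof}

\section{Conclusions and Future Work}
\label{sec:conclusion}

What the commutator of $\PTL$ and $\K_m$ lacks is induction along chains of
worlds. This principle can be supplied by the trace axioms, or by the naming
rule. It cannot be supplied by finitely many axioms and truth-preserving
rules. The failure already affects formulas with two variables and no nested
diamonds.

Some finer questions remain. The trace axioms use unboundedly many variables
and have unbounded depth, and we do not know whether either quantity can be
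bounded in a complete axiomatisation. Theorem~\ref{thm:nfa} does not cover
ordinary rules that preserve validity without preserving truth in a model.
Finally, our completeness proof relies on `next'. An explicit complete set of
axioms within the language of $\LogN\times\K$ is still to be found.

\begin{thebibliography}{99}

\bibitem{BT17}
Berardi, S., Tatsuta, M.: Classical system of Martin-L\"of's inductive
definitions is not equivalent to cyclic proof system. In: FoSSaCS 2017,
pp.~301--317. Springer (2017)

\bibitem{BS11}
Brotherston, J., Simpson, A.: Sequent calculi for induction and infinite
descent. Journal of Logic and Computation 21(6), 1177--1216 (2011)

\bibitem{FD14}
Fern\'andez-Duque, D.: Non-finite axiomatizability of dynamic topological
logic. ACM Transactions on Computational Logic 15(1) (2014)

\bibitem{Fine75}
Fine, K.: Normal forms in modal logic. Notre Dame Journal of Formal Logic
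16(2), 229--237 (1975)

\bibitem{Gabbay81}
Gabbay, D.M.: An irreflexivity lemma with applications to axiomatizations of
conditions on tense frames. In: Aspects of Philosophical Logic, pp.~67--89.
Reidel (1981)

\bibitem{GKWZ03}
Gabbay, D.M., Kurucz, A., Wolter, F., Zakharyaschev, M.: Many-Dimensional
Modal Logics: Theory and Applications. Elsevier (2003)

\bibitem{GPSS80}
Gabbay, D.M., Pnueli, A., Shelah, S., Stavi, J.: On the temporal analysis of
fairness. In: POPL 1980, pp.~163--173. ACM (1980)

\bibitem{GS98}
Gabbay, D.M., Shehtman, V.B.: Products of modal logics, part~1. Logic Journal
of the IGPL 6(1), 73--146 (1998)

\bibitem{HMV04}
Halpern, J.Y., van der Meyden, R., Vardi, M.Y.: Complete axiomatizations for
reasoning about knowledge and time. SIAM Journal on Computing 33(3), 674--703
(2004)

\bibitem{KM12}
Kurucz, A., Marcelino, S.: Non-finitely axiomatisable two-dimensional modal
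logics. Journal of Symbolic Logic 77(3), 970--986 (2012)

\bibitem{LP00}
Lichtenstein, O., Pnueli, A.: Propositional temporal logics: decidability and
completeness. Logic Journal of the IGPL 8(1), 55--85 (2000)

\bibitem{LWZ08}
Lutz, C., Wolter, F., Zakharyaschev, M.: Temporal description logics: a
survey. In: TIME 2008, pp.~3--14. IEEE (2008)

\bibitem{Reynolds01}
Reynolds, M.: An axiomatization of full computation tree logic. Journal of
Symbolic Logic 66(3), 1011--1057 (2001)

\bibitem{WZ02}
Wolter, F., Zakharyaschev, M.: Axiomatizing the monodic fragment of
first-order temporal logic. Annals of Pure and Applied Logic 118, 133--145
(2002)

\end{thebibliography}

\end{document}
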